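\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{{\Omega_\eps}}
\newcommand{\dOe}{{\partial\Omega_\eps}}
\newcommand{\E}{\mathcal E}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}

\title{Normalized concentrating solutions at every critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the positive solutions of $-\Delta v+\lambda v=v^{1+4/N}$ with prescribed mass $\int_\Omega v^2=\rho$ and Neumann conditions, in a bounded smooth domain of $\R^N$, $N\ge2$. If $\lambda\to+\infty$ and $\rho$ stays bounded, then $\rho$ approaches a multiple of $\sigma_0$, half the mass of the ground state. We estimate the difference with no assumption on the number or the position of the peaks. We prove that, in every domain, concentrating solutions exist for all masses slightly below each odd multiple of $\sigma_0$ and slightly above each even one. When the mean curvature is positive we determine exactly which sides of which multiples occur. In particular, we remove the non-vanishing hypothesis from the boundary concentration theorem of Pellacci, Pistoia, Vaira and Verzini, we extend that theorem to several, possibly degenerate, points, and we prove their sharpness conjecture.
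\end{abstract}

\maketitle

\section{Introduction}
Given $\rho>0$, we look for pairs $(\lambda,v)\in\R\times H^1(\Omega)$ such that
\begin{equation}\label{P0}
\begin{cases}
-\Delta v+(V(x)+\lambda)v=v^p\quad\text{in }\Omega,\\
v>0,\qquad\displaystyle\int_\Omega v^2\,dx=\rho,
\end{cases}
\qquad\qquad p=1+\frac4N.
\end{equation}
Unless otherwise stated, $\Omega\subset\R^N$ is a bounded smooth domain, $N\ge2$, $V\equiv0$, and $\partial_\nu v=0$ on $\partial\Omega$. Integrating the equation then gives $\lambda>0$. We denote by $\nu$ the outer normal and by $H$ the mean curvature of $\partial\Omega$, that is, the average of the principal curvatures, positive on balls. The Dirichlet problem and the case $\Omega=\R^N$ will also be discussed.

\subsection{Motivations}
Solutions of \eqref{P0} are standing waves of the nonlinear Schr\"odinger equation with given mass. Through the Hopf--Cole transformation they are also the equilibria of a quadratic ergodic Mean Field Game, with an aggregative coupling of strength $\rho^{2/N}$; see \cite{PPVV}. Variational existence results can be found in \cite{NTV,PV} for Dirichlet conditions and in \cite{CCV} for Neumann ones. Let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+U=U^p$, and set
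\[
2\sigma_0:=\int_{\R^N}U^2 .
\]
At our exponent all the rescalings $\eps^{-N/2}U(x/\eps)$ have the same mass. The relation between $\rho$ and the concentration scale is therefore decided by lower order terms.

This question was studied by Pellacci, Pistoia, Vaira and Verzini \cite{PPVV}. In the critical case, their Theorem 1.1 gives solutions concentrating at a non-degenerate critical point $\xi_0$ of $H$, for $\rho$ on one side of $\sigma_0$, under two hypotheses: $H(\xi_0)\ne0$ and $\mathfrak n\ne0$. Here $\mathfrak n$ is a constant defined through a linear problem in the half-space. Its sign was not known, and so neither was the side. They also found solutions with one interior peak, for $\rho<2\sigma_0$ with Dirichlet conditions and $\rho>2\sigma_0$ with Neumann ones, and solutions in $\R^N$ under a similar hypothesis $\mathfrak m\ne0$. They conjectured that both constants are nonzero, and that single-peak solutions never exist on the opposite side of the critical mass. They left open the rate of interior concentration for $N\ge2$ and the construction of solutions with several peaks.

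Some of these points have been settled. For the Dirichlet problem in a ball, sharpness follows from \cite{NTV}. In $\R^N$, peak solutions were analysed by Luo, Peng, Wei and Yan \cite{LPWY}. The positivity of $\mathfrak m$ was tested numerically in \cite{HPTW}, and it follows from a scaling identity pointed out by Guo, Li and Song \cite{GLS}. We know of no corresponding results for the Neumann problem.

\subsection{Main results}
We always write $\eps=\lambda^{-1/2}$. For $\bxi=(\xi_1,\dots,\xi_{k+l})\in(\partial\Omega)^k\times\Omega^l$ let
\[
\mathcal H(\bxi):=\sum_{j\le k}H(\xi_j),\qquad
\mathfrak r(\bxi):=\min\Big\{\tfrac12|\xi_i-\xi_j|\ (i\ne j),\ \dist(\xi_j,\partial\Omega)\ (j>k)\Big\},
\]
with $\min\emptyset=+\infty$. A sequence, or a family, of solutions with $\lambda\to+\infty$ is \emph{of type $(k,l)$} if there are such points, depending on the solution, with $\mathfrak r(\bxi)/\eps\to\infty$ and
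\[
\Big\|\eps^{N/2}v(\eps\,\cdot)-\sum_jU(\cdot-\xi_j/\eps)\Big\|_{H^1(\Omega/\eps)}\to0 .
\]
The points are determined up to $o(\eps)$, and we say that the solutions \emph{concentrate} at their limits. The index of a sequence is omitted. We need the positive constants
\[
\gamma:=\frac1{N+1}\int_{\R^{N-1}}U'(|y'|)^2|y'|^2dy',\qquad
\gamma':=\frac1{2(N+1)(N+3)}\int_{\R^{N-1}}U'(|y'|)^2|y'|^4dy'.
\]

Our first result applies to all solutions. Their peaks may collide, or approach the boundary from inside.

\begin{theorem}\label{thm:mass}
Every sequence of solutions of \eqref{P0} with $\lambda\to+\infty$ and bounded masses $\rho$ has a subsequence of some type $(k,l)$. For any sequence of type $(k,l)$ the following holds, with $m=k+2l$.
\begin{itemize}
\item[(i)] If $k\ge1$, then
\[
\rho=m\sigma_0-\gamma\,\eps\,\mathcal H(\bxi)+O(\eps^2|\log\eps|^4).
\]
\item[(ii)] If $k=0$, then eventually $\rho>m\sigma_0$. Moreover $\liminf\mathfrak r(\bxi)>0$ and
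\[
\eps\log(\rho-m\sigma_0)=-2\mathfrak r(\bxi)+o(1).
\]
\end{itemize}
\end{theorem}

The expansion in \cite{PPVV} reads $\rho=\sigma_0-\mathfrak nH(\xi_0)\eps+o(\eps)$. Hence $\mathfrak n=\gamma>0$ in every dimension. The boundary concentration theorem now takes the following form.

\begin{theorem}\label{thm:points}
Let $\bar\xi_1,\dots,\bar\xi_k\in\partial\Omega$ be distinct isolated zeros of $\nabla H$ with nonzero index, and let $\mathfrak h:=\sum_jH(\bar\xi_j)\neq0$. Then \eqref{P0} has a solution for every $\rho$ close to $k\sigma_0$ with $(k\sigma_0-\rho)\mathfrak h>0$. As $\rho\to k\sigma_0$ these solutions are of type $(k,0)$, they concentrate at $\bar\xi_1,\dots,\bar\xi_k$, and
\[
\eps=(1+o(1))\frac{k\sigma_0-\rho}{\gamma\mathfrak h}.
\]
No sequence of type $(k,0)$ with $(k\sigma_0-\rho)\mathfrak h\le0$ concentrates at these points.
\end{theorem}

The other hypothesis of \cite{PPVV}, namely $H(\xi_0)\ne0$, can often be dropped as well.

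\begin{theorem}\label{thm:zero}
Let $\xi_0$ be a non-degenerate critical point of $H$ with $H(\xi_0)=0$. Assume that
\begin{itemize}
\item[(a)] $N=2$ or $\Omega$ is convex; or
\item[(b)] $H$ has no other critical point at level zero.
\end{itemize}
Then there are solutions for every $\rho$ in a one-sided punctured neighbourhood of $\sigma_0$, which are of type $(1,0)$ and concentrate at $\xi_0$ as $\rho\to\sigma_0$. In case {\rm(a)} we have $\Delta_{\partial\Omega}H(\xi_0)\ne0$, and every sequence of type $(1,0)$ concentrating at $\xi_0$ satisfies
\begin{equation}\label{flat}
\rho=\sigma_0+\big(\gamma'\Delta_{\partial\Omega}H(\xi_0)+o(1)\big)\eps^3 .
\end{equation}
\end{theorem}

We do not know whether the existence statement holds when both (a) and (b) fail. If the points are not prescribed, no assumption on $\Omega$ is needed to reach every multiple of $\sigma_0$.

\begin{theorem}\label{thm:every}
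For every $\Omega$ and every integer $m\ge1$ there is $\delta_0>0$ with the following properties. Types and limits refer to $\rho\to m\sigma_0$.
\begin{itemize}
\item[(i)] If $m=2l+1$, there are solutions of type $(1,l)$ for every $\rho\in(m\sigma_0-\delta_0,m\sigma_0)$, and $H(\xi_1)\to\max H$.
\item[(ii)] If $m=2l$, there are solutions of type $(0,l)$ for every $\rho\in(m\sigma_0,m\sigma_0+\delta_0)$, and $\mathfrak r(\bxi)\to\max_{\Omega^l}\mathfrak r$.
\item[(iii)] If $\min H>0$, there are solutions of type $(m,0)$ for every $\rho\in(m\sigma_0-\delta_0,m\sigma_0)$, and $H(\xi_j)\to\min H$ for all $j$.
\end{itemize}
\end{theorem}

Theorems \ref{thm:mass} and \ref{thm:every} immediately give a complete answer in strictly mean convex domains.

\begin{corollary}
Let $H>0$ on $\partial\Omega$. A number $\rho^*$ is the limit of the masses $\rho<\rho^*$ of a sequence of solutions with $\lambda\to+\infty$ if and only if $\rho^*/\sigma_0$ is a positive integer. The same holds with $\rho>\rho^*$ if and only if $\rho^*/\sigma_0$ is a positive even integer. For each fixed $\rho$, critical or not, $\lambda$ is bounded on the set of solutions.
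\end{corollary}

The last statement covers the two remaining cases of the sharpness conjecture.

\begin{theorem}\label{thm:other}
{\rm(i)} Consider Dirichlet conditions in any bounded smooth $\Omega$. A sequence of solutions with $\lambda\to+\infty$ and $\rho\to2\sigma_0$ is of type $(0,1)$. Eventually $\rho<2\sigma_0$, the point $\xi_1$ stays away from $\partial\Omega$, and
\[
\eps\log(2\sigma_0-\rho)=-2\dist(\xi_1,\partial\Omega)+o(1).
\]
{\rm(ii)} Let $\Omega=\R^N$, $N\ge1$, and $V\in C^2$ with $V,\nabla V$ bounded. A sequence of type $(0,1)$ concentrating at a non-degenerate critical point $\xi_0$ of $V$ satisfies
\[
\rho=2\sigma_0-\frac{\eps^4}{2N}\Delta V(\xi_0)\int_{\R^N}|y|^2U^2+o(\eps^4).
\]
\end{theorem}

Part (ii) is included for completeness: expansions of this kind appear in low dimension in \cite{LPWY,GLS}.

Let us comment on the proofs. The reduction is classical \cite{Li,W97}, and the curvature term in the energy, with its constant $\gamma$, goes back to Ni and Takagi \cite{NT}. For fixed large $\lambda$ and no mass constraint, the configurations in Theorem \ref{thm:every} were found by Gui and Wei \cite{GW1,GW2} and by Gui, Wei and Winter \cite{GWW}. We borrow their idea of maximizing over the positions, and we treat $\lambda$ as one more variable, as in \cite{HT}. Pohozaev identities were used to locate a parameter with respect to its quantized limit in \cite{CL,LPWY}.

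The main new step is to write the Pohozaev identity on the Voronoi cells of the peaks. All the interactions, of the peaks with each other and with the boundary, then appear as a single flux, which we show to be positive. This gives the sign when there are only interior peaks. In general, comparison with a second Pohozaev identity shows that the flux is much smaller than the curvature term.

Section \ref{sec:bdd} deals with bounded domains and Section \ref{sec:sch} with the whole space. The proofs of two standard propositions are postponed to the Appendix.

\section{The problem on a bounded domain}\label{sec:bdd}
Put $\Oe=\Omega/\eps$ and $u(y)=\eps^{N/2}v(\eps y)$. Problem \eqref{P0} becomes
\begin{equation}\label{p}
-\Delta u+u=u^p,\quad u>0\ \text{ in }\Oe,\qquad\partial_\nu u=0\ \text{ on }\dOe,
\end{equation}
with $\int u^2=\rho$. We write $\|\cdot\|$ for the norm of $H^1(\Oe)$ and of its dual, and $f\asymp g$ for $cg\le f\le Cg$. The constants in the extension, Sobolev, trace and elliptic estimates on $\Oe$ do not depend on small $\eps$. Let
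\[
\E(u)=\frac{|\nabla u|^2+u^2}2-\frac{u_+^{p+1}}{p+1},\qquad I(u)=\int_\Oe\E(u),\qquad T=\E(u)\,\mathrm{Id}-\nabla u\otimes\nabla u .
\]
Then $\diverg T=(-\Delta u+u-u_+^p)\nabla u$, and $T\nu=\E(u)\nu$ under Neumann conditions. A solution satisfies $\int|\nabla u|^2+\rho=\int u^{p+1}=(N+2)I(u)$, so that
\begin{equation}\label{trace}
\diverg T=0,\qquad\int_\Oe\tr T=\rho-2I(u).
\end{equation}
The same computation in $\R^N$ gives $\int_{\R^N}\E(U)=\sigma_0$.

We recall from \cite{GNN,K} that $U$ is the only positive $H^1$ solution in $\R^N$ up to translations, that $U'<0$, and that $U\asymp(1+|y|)^{-(N-1)/2}e^{-|y|}$. Each derivative of $U$ is $O(U)$. The kernel of $\mathcal L=-\Delta+1-pU^{p-1}$ in $H^1(\R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$. By reflection, its Neumann kernel in $\R^N_+$ is spanned by the tangential derivatives.

\subsection{The reduced energy}
Fix $k,l$ and $m=k+2l$. Given $\bxi$, set
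\[
y_j=\xi_j/\eps,\qquad U_j=U(\cdot-y_j),\qquad W=\sum_jU_j,\qquad r(y)=\min_j|y-y_j|,
\]
\[
D=\frac{2\mathfrak r(\bxi)}\eps,\qquad Q=\sum_{i<j}U(y_i-y_j)+\sum_{j>k}\int_\dOe U_j^2,\qquad R=W^p-\sum_jU_j^p .
\]
Estimates refer to $\eps\to0$ and $D\to\infty$. If $(k,l)=(1,0)$, then $D=\infty$ and $Q=0$. The area of $\dOe$ inside a ball of radius $t$ is at most $Ct^{N-1}$. Therefore
\begin{equation}\label{QD}
Q=e^{-(1+o(1))D}.
\end{equation}
For the same reason, if $\theta>0$ is fixed, $\beta\le1$ is close to $1$, and $\Sigma$ is $\dOe$ or a hyperplane, then
\begin{equation}\label{tail}
\int_{\Sigma\cap\{|y-y_j|\ge(\frac12+\theta)D\}}|y-y_j|\,e^{-2\beta|y-y_j|}=o(Q).
\end{equation}
Where $U_j$ is the largest summand of $W$ we have $0\le R\le CU_j^{p-1}\sum_{i\ne j}U_i$. Hence $R\le C\sum_{i\ne j}(U_iU_j)^{\min\{p,2\}/2}$, and
\begin{equation}\label{R}
\|R\|_{L^2}=o(Q^{1/2}).
\end{equation}
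We shall often use that
\begin{equation}\label{curv}
|(y-z)\cdot\nu(y)|\le C\eps|y-z|^2\qquad\text{for }y,z\in\dOe .
\end{equation}

Let $X_j=T_{\xi_j}\partial\Omega$ if $j\le k$, and $X_j=\R^N$ if $j>k$. Let $K=\{\sum a_j\cdot\nabla U_j:a_j\in X_j\}$, and let $K^\perp$ be the space of functions in $H^1(\Oe)$ which are $L^2$-orthogonal to $K$.

\begin{proposition}\label{prop:red}
There are $r_0,C>0$ such that, for $\eps$ small and $D$ large,
\begin{equation}\label{lip}
\|\phi_1-\phi_2\|\le C\big\|\big(I'(W+\phi_1)-I'(W+\phi_2)\big)|_{K^\perp}\big\|
\end{equation}
in the ball of radius $r_0$ of $K^\perp$. This ball contains exactly one $\phi$ such that $u=W+\phi$ solves
\begin{equation}\label{proj}
-\Delta u+u-u_+^p=\sum_ja_j\cdot\nabla U_j\ \text{ in }\Oe,\qquad\partial_\nu u=0\ \text{ on }\dOe,
\end{equation}
for some $a_j\in X_j$. Moreover $\|u\|_\infty\le C$ and
\begin{equation}\label{H2}
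|a|+\|\phi\|_{H^2}\le C\big(\|R\|_{L^2}+\|\partial_\nu W\|_{H^1(\dOe)}\big)\le C(k\eps+Q^{1/2}).
\end{equation}
The corresponding $v\in H^1(\Omega)$, the vector $a$, and $G(\eps,\bxi):=I(u)$ are $C^1$ in $(\eps,\bxi)$. If $\nabla_{\bxi}G=0$ then $a=0$, and if $a=0$ then $u$ solves \eqref{p}.
\end{proposition}

\begin{proposition}\label{prop:blow}
Under Neumann or Dirichlet conditions, solutions with $\lambda\ge0$ satisfy $\|v\|_\infty^{p-1}\le C(1+\lambda)$. A sequence of solutions with $\lambda\to+\infty$ and bounded masses has a subsequence of some type $(k,l)$, with $k=0$ in the Dirichlet case. Along any sequence of type $(k,l)$,
\begin{equation}\label{decay}
u+|\nabla u|\le C_\beta e^{-\beta r}\qquad\text{for every }\beta<1 .
\end{equation}
In the Neumann case the points can be chosen so that $u$ is eventually the function $W+\phi$ of Proposition \ref{prop:red}.
\end{proposition}

We first compute the contribution of a boundary peak. Let $A$ be the second fundamental form of $\partial\Omega$.

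\begin{lemma}\label{lem:bdry}
There is a continuous function $\mathfrak b$ on $\partial\Omega$, equal to $\gamma'\Delta_{\partial\Omega}H$ where $A=0$, with the following property. If $j\le k$ and $\tau=\eps|A(\xi_j)|+\eps^2$, then $\|\partial_\nu U_j\|_{H^1(\dOe)}\le C\tau$ and
\begin{align}
I(U_j)&=\tfrac12\sigma_0-\gamma\eps H(\xi_j)-\eps^3\mathfrak b(\xi_j)+O(\tau^2),\label{b1}\\
\int_\dOe\E(U_j)\,(y-y_j)\cdot\nu&=\gamma\eps H(\xi_j)+3\eps^3\mathfrak b(\xi_j)+O(\tau^2),\label{b2}\\
\int_\dOe\E(U_j)\,\nu&=\gamma\eps^2\nabla H(\xi_j)+O(\tau^2).\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Put $n=N-1$ and $\E_0(y')=\E(U)(y',0)$. In the radial variable $t$, the equation for $U$ gives $(\E(U)-U'^2)'=nU'^2/t$. We multiply by $t^{n+s}$ and integrate, obtaining
\[
\int_{\R^n}\E_0|y'|^s=\frac s{n+s}\int_{\R^n}U'^2|y'|^s\qquad(s\ge0).
\]
For $s=0,2,4$ these moments are $0$, $2\gamma$ and $8(n+2)\gamma'$.

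Take $\xi_j=0$ and write $\Omega$ locally as $\{x_N>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. What lies outside this chart contributes exponentially little. If $\psi_s$ is the Taylor term of degree $s$, then $\dOe$ is the graph of
\[
\Psi=\eps\psi_2+\eps^2\psi_3+\eps^3\psi_4+O(\eps^4|y'|^5).
\]
The function $\Psi$ and its first two derivatives are $O(\tau(1+|y'|)^3)$, and $\nu\,dS=(\nabla\Psi,-1)dy'$. This gives the bound on $\partial_\nu U_j$. Since $\E(U)$ is even in $y_N$, the three left hand sides are, up to $O(\tau^2)$,
\[
\tfrac12\sigma_0-\int\E_0\Psi,\qquad\int\E_0\,(y'\cdot\nabla\Psi-\Psi),\qquad\int\E_0\,(\nabla\Psi,-1).
\]
Odd polynomials integrate to zero against $\E_0$. Taking spherical means,
\[
\int\E_0\psi_2=\frac\gamma n\Delta\psi(0),\qquad\int\E_0\nabla\psi_3=\frac\gamma n\nabla\Delta\psi(0),\qquad\mathfrak b:=\int\E_0\psi_4=\frac{\gamma'}n\Delta^2\psi(0).
\]
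Finally $nH=\Delta\psi+O(|\nabla\psi|^2|D^2\psi|)$. The error is $O(|x'|^2)$ in general, and $O(|x'|^5)$ if $A(0)=0$. The formulas follow.
\end{proof}

For interior peaks we need a geometric remark.

\begin{lemma}\label{lem:geo}
There is $\theta=\theta(\Omega)\in(0,\frac1{100})$ such that, if $j>k$, $z\in\dOe$ and $|z-y_j|\le(\frac12+2\theta)D$, then
\begin{itemize}
\item[(a)] $(z-y_j)\cdot\nu(z)\ge\frac9{10}|z-y_j|$;
\item[(b)] $|z-y_i|>(\frac12+2\theta)D$ for every other $i>k$, and also for $i\le k$ if $\eps D$ is small.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\eps D\le\operatorname{diam}\Omega$, there is an exterior tangent ball at $z$ of radius $\mu D$, with $\mu=\mu(\Omega)>0$. It is disjoint from $B(y_j,D/2)\subset\Oe$, so $|z+\mu D\nu-y_j|\ge(\frac12+\mu)D$. Squaring gives $(z-y_j)\cdot\nu\ge\big(\frac12-(\theta+2\theta^2)/\mu\big)D$, whence (a) for small $\theta$.

If (b) fails, the parallelogram law and $|y_i-y_j|\ge D$ give $|(z-y_i)+(z-y_j)|\le3\sqrt\theta D$. Then $(z-y_i)\cdot\nu\le-\frac3{20}D$. This contradicts (a) if $i>k$, and \eqref{curv} if $i\le k$.
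\end{proof}

From now on $\theta$ is fixed. For $j>k$ let $S_j=\{z\in\dOe:|z-y_j|\le(\frac12+\theta)D\}$. These sets are disjoint; call $S$ their union. Let $g=-\partial_\nu U_j$ on $S_j$ and $g=0$ on $\dOe\setminus S$. Define $h\in H^1(\Oe)$ by
\[
-\Delta h+h=0\ \text{ in }\Oe,\qquad\partial_\nu h=g\ \text{ on }\dOe .
\]
Lemma \ref{lem:geo}(a) gives $g\ge0$, hence $h\ge0$. If $S$ is empty, then $h=0$. Otherwise, testing with $e^{\dist(\cdot,S)}h$ and using the trace inequality,
\begin{equation}\label{h}
\int_\Oe e^{\dist(y,S)}(|\nabla h|^2+h^2)\le C\int_Sg^2\le CQ .
\end{equation}

\begin{proposition}\label{prop:energy}
We have $\|\phi-h\|\le Ck\eps+o(Q^{1/2})$ and
\begin{equation}\label{G}
G=\frac m2\sigma_0-\gamma\eps\mathcal H(\bxi)-\Theta,\qquad\text{where}\quad cQ-Ck\eps^2\le\Theta\le C(Q+k\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
Every $y_i$ has distance at least $D/3$ from $S$. By \eqref{h}, both $\|W^{p-1}h\|_{L^2}$ and the $L^2$-projection of $h$ on $K$ are $o(Q^{1/2})$. For $\varphi\in H^1(\Oe)$,
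\[
I'(W+h)\varphi=\int_\dOe(\partial_\nu W+g)\varphi-\int_\Oe\big(R+(W+h)^p-W^p\big)\varphi .
\]
By \eqref{tail}, \eqref{R} and Lemma \ref{lem:bdry}, $\|I'(W+h)\|\le Ck\eps+o(Q^{1/2})$. We apply \eqref{lip} to $\phi$ and the projection of $h$ on $K^\perp$, and obtain the first claim. Since $\int_\dOe gh=\|h\|^2$, Taylor's formula at $W+h$ and then at $W$ gives
\begin{equation}\label{GW}
G=I(W)-\tfrac12\|h\|^2+O(k\eps^2+k\eps Q^{1/2})+o(Q).
\end{equation}

We expand $I(W)$. For $i<j$ the scalar product of $U_i$ and $U_j$ is $\int_\Oe U_i^pU_j+\int_\dOe U_j\partial_\nu U_i$. The boundary term is $O(\eps Q^{1/2})$ if $i\le k$, by \eqref{curv} and \eqref{QD}. It is $o(Q)$ if $i>k$, by $S_i\cap S_j=\emptyset$, \eqref{tail} and the Cauchy--Schwarz inequality. Expanding around the largest summand and using $p\le3$, we also have
\[
\Big|\frac{W^{p+1}-\sum U_j^{p+1}}{p+1}-\sum_{i\ne j}U_i^pU_j\Big|\le C\sum_{i\ne j}(U_iU_j)^{\frac{p+1}2},
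\]
and the integral of the right hand side is $o(Q)$. Thus
\[
I(W)=\sum_jI(U_j)-\sum_{i<j}\int_\Oe U_j^pU_i+O(k\eps Q^{1/2})+o(Q).
\]
Here $\int_\Oe U_j^pU_i\asymp U(y_i-y_j)$, by the decay of $U$. For $j\le k$ we use \eqref{b1}. For $j>k$ we have $I(U_j)=\sigma_0-(\frac12+o(1))Y_j$, where $Y_j=\int_{\R^N\setminus\Oe}(|\nabla U_j|^2+U_j^2)$. Moreover
\begin{equation}\label{Y}
Y_j\asymp\int_\dOe U_j^2 .
\end{equation}
Indeed, one inequality is the exterior trace inequality, and the other follows from $(1+o(1))Y_j=-\int_\dOe U_j\partial_\nu U_j$. Now \eqref{G} follows from \eqref{GW}, $\|h\|^2\le CQ$ and Young's inequality.
\end{proof}

\subsection{The mass of concentrating solutions}
Here $u=W+\phi$ is a sequence of solutions of \eqref{p} of type $(k,l)$. Consider the Voronoi cells $P_j=\{y:|y-y_j|=r(y)\}$. Let $\Sigma_{ij}=\Oe\cap P_i\cap P_j$ be their faces, with normal $n=(y_i-y_j)/|y_i-y_j|$. The cells divide $\dOe$, up to a null set, into parts $\Gamma_j\subset P_j$.

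We apply the divergence theorem to the field $T(y-y_j)$ in $\Oe\cap P_j$, and sum over $j$. The two contributions on $\Sigma_{ij}$ add up to $Tn\cdot(y_i-y_j)$. By \eqref{trace},
\begin{equation}\label{P1}
\rho-2I(u)=\sum_{j\le k}\int_{\Gamma_j}\E(u)\,(y-y_j)\cdot\nu+\mathcal F,
\end{equation}
where
\[
\mathcal F:=\sum_{j>k}\int_{\Gamma_j}\E(u)\,(y-y_j)\cdot\nu+\sum_{i<j}|y_i-y_j|\int_{\Sigma_{ij}}\big(\E(u)-(\partial_nu)^2\big).
\]

\begin{lemma}\label{lem:flux}
If $k=0$, or if $Q/\eps^2\to\infty$, then $\mathcal F\asymp DQ$.
\end{lemma}

\begin{proof}
In both cases $k\eps=o(Q^{1/2})$. If $k\ge1$, then $D=O(|\log\eps|)$ by \eqref{QD}, so Lemma \ref{lem:geo}(b) applies to all indices. On $\Sigma_{ij}$ we have $|y_i-y_j|\le2r$. Hence, by \eqref{decay} and \eqref{tail}, the region $r>(\frac12+\theta)D$ contributes $o(Q)$ to $\mathcal F$, and we discard it. What remains of $\Gamma_j$ is $S_j$. Call $\Sigma'_{ij}$ what remains of $\Sigma_{ij}$.

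\emph{The boundary terms.} On $S_j$ we have $(y-y_j)\cdot\nu\asymp D$. Since $u$ is small there, $\E(u)\asymp u^2+|\nabla u|^2$. The integral of this quantity is $O(Q)$ by \eqref{H2}. On the other hand $h\ge0$ implies $u\ge U_j-|\phi-h|$. By Proposition \ref{prop:energy} and \eqref{tail},
\begin{equation}\label{F1}
cD\int_\dOe U_j^2-o(DQ)\le\int_{S_j}\E(u)\,(y-y_j)\cdot\nu\le CDQ .
\end{equation}

\emph{The faces.} The distance between $\Sigma_{ij}'$ and $S$ is at least $\theta D$. Otherwise a point of $S$ would lie within $(\frac12+2\theta)D$ of both $y_i$ and $y_j$, against Lemma \ref{lem:geo}(b). Take a cut-off function $\chi$ which vanishes within $\theta D/2$ of $S$, equals $1$ near all the $\Sigma'_{ij}$, and has first and second derivatives $O(1/D)$. By \eqref{h} and Proposition \ref{prop:energy}, $\|\chi\phi\|_{L^2}=o(Q^{1/2})$. Also $\|\chi\partial_\nu W\|_{H^1(\dOe)}=o(Q^{1/2})$. Since
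\[
|-\Delta\phi+\phi|\le C|\phi|+R,\qquad\partial_\nu\phi=-\partial_\nu W,
\]
the $H^2$ estimate and \eqref{H2} give $\|\chi\phi\|_{H^2}=o(Q^{1/2})$.

Three points with mutual distances at least $D$ do not fit in a ball of radius less than $D/\sqrt3$, and $1/\sqrt3>\frac12+\theta$. So all the other peaks are farther than $(\frac12+\theta)D$ from $\Sigma'_{ij}$. It follows that $u-U_i-U_j$ and its gradient are $o(Q^{1/2})$ in $L^2(\Sigma'_{ij})$.

On the hyperplane bisecting $y_i,y_j$ we have $\partial_n(U_i+U_j)=0$ and $\E(U_i+U_j)\asymp U_j^2$. By the decay of $U$, the integral of $U_j^2$ over this hyperplane is at most $CU(y_i-y_j)$. Therefore
\begin{equation}\label{F2}
c\int_{\Sigma'_{ij}}U_j^2-o(Q)\le\int_{\Sigma'_{ij}}\big(\E(u)-(\partial_nu)^2\big)\le CQ .
\end{equation}
Note that $|y_i-y_j|\asymp D$ whenever $\Sigma'_{ij}\ne\emptyset$. In view of \eqref{F1} and \eqref{F2}, it remains to show that
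\[
U(y_i-y_j)\le C\int_{\Sigma'_{ij}}U_j^2+o(Q).
\]

By \eqref{QD} we may assume $|y_i-y_j|\le(1+\theta)D$. Let $B$ be the disc of radius $\sqrt D$ in the bisecting hyperplane, centred at the midpoint. On $B$ we have $U_j^2\ge cU(y_i-y_j)/|B|$ and $|y-y_j|\le(\frac12+\theta)D$. The remark on three points gives $B\subset P_i\cap P_j$. So it suffices that a fixed proportion of $B$ lies in $\Oe$.

If $j>k$, then $B\subset\Oe$. Indeed, a boundary point on the segment from $y_j$ to $y\in B$ would lie within $\theta D$ of $y$, against Lemma \ref{lem:geo}(b). If $i<j\le k$, then in $B(y_j,2D)$ the boundary is a graph of height $O(\eps D^2)=o(1)$ over its tangent plane at $y_j$, and the proportion tends to $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
The first assertion is in Proposition \ref{prop:blow}. It suffices to prove the others along a subsequence of any given subsequence.

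We derive a second identity. Let $L=|\log\eps|$ if $k\ge1$, and $L=D$ if $k=0$. We may assume that each of the ratios $|y_i-y_j|/L$ and $\dist(y_j,\dOe)/L$ is either bounded or divergent. Group together the peaks at distance $O(L)$ from each other. For each group choose a centre $z_\alpha$ at distance $O(L)$ from it, lying on $\dOe$ whenever this is possible.

For a large fixed $M$, the balls $B_\alpha=B(z_\alpha,ML)$ are disjoint, and $r\ge10L$ outside their union. Those not centred on $\dOe$ are contained in $\Oe$. We apply the divergence theorem to $T(y-z_\alpha)$ in $\Oe\cap B_\alpha$. By \eqref{trace} and \eqref{decay},
\begin{equation}\label{P2}
\rho-2I(u)=\sum_\alpha\int_{\dOe\cap B_\alpha}\E(u)\,(y-z_\alpha)\cdot\nu+O(e^{-10L}).
\end{equation}
In these integrals $|(y-z_\alpha)\cdot\nu|\le C\eps L^2$, by \eqref{curv}.

\emph{Case $k=0$.} By \eqref{P1}, Lemma \ref{lem:flux} and \eqref{G},
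\[
\rho-m\sigma_0=\mathcal F-2\Theta\asymp DQ .
\]
With \eqref{QD}, this gives the sign and the logarithmic formula. By \eqref{H2} we have $\int_\dOe|\E(u)|\le CQ$. So \eqref{P2} gives $cDQ\le C\eps D^2Q+o(Q)$. Hence $2\mathfrak r(\bxi)=\eps D$ is bounded away from zero.

\emph{Case $k\ge1$.} By \eqref{H2}, and since $\int_\dOe U_iU_j\le CQ^{1/2}$ for $i\ne j$,
\begin{equation}\label{L1}
\int_\dOe\Big|\E(u)-\sum_{j\le k}\E(U_j)\Big|\le C(\eps+Q^{1/2}).
\end{equation}
Put $\eta=\eps L^2(\eps+Q^{1/2})$. We insert \eqref{L1} in \eqref{P2}, write $y-z_\alpha=(y-y_j)+(y_j-z_\alpha)$, and use \eqref{b2} and \eqref{b3}. The result is
\begin{equation}\label{P3}
\rho-2I(u)=\gamma\eps\mathcal H(\bxi)+O(\eta).
\end{equation}

The first sum in \eqref{P1} is also $\gamma\eps\mathcal H(\bxi)+O(\eta)$. Indeed, the region $r>10L$ is negligible, and elsewhere on $\Gamma_j$ we have $|(y-y_j)\cdot\nu|\le C\eps L^2$. Moreover $|y-y_i|\ge D/2$ outside $\Gamma_i$, so that $\int_{\dOe\setminus\Gamma_i}(1+|y-y_i|^2)U_i^2\le CQ^{1/2}$. Thus \eqref{L1} and \eqref{b2} apply again.

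Comparing \eqref{P1} with \eqref{P3}, we find $\mathcal F=O(\eta)$. If $Q/(\eps^2L^4)\to\infty$ along a subsequence, then $\eta=o(Q)$, which contradicts Lemma \ref{lem:flux}. Hence
\begin{equation}\label{Qsmall}
Q=O(\eps^2|\log\eps|^4).
\end{equation}
Now (i) follows from \eqref{P3} and \eqref{G}.
\end{proof}

\subsection{Boundary concentration}
The next lemma is the usual reduced equation, compare \cite{Li,W97}.

\begin{lemma}\label{lem:force}
Let $l=0$ and $c_0=\int_{\R^N_+}(\partial_1U)^2$. Uniformly on compact sets of $k$-tuples of distinct points, the coefficients in \eqref{proj} satisfy
\[
c_0a_j=\gamma\eps^2\big(\nabla H(\xi_j)+o(1)\big).
\]
\end{lemma}

\begin{proof}
We argue along a sequence with $\bxi$ convergent, in the coordinates of Lemma \ref{lem:bdry}. By \eqref{H2} we may assume that $a_j/\eps\to\alpha$, and that suitable extensions of $\phi/\eps$ converge weakly in $H^2$ to some $\Phi$. Then $\mathcal L\Phi=\alpha\cdot\nabla U$ in $\R^N_+$, the normal derivative $-\psi_2U'/|y'|$ of $\Phi$ is even in $y'$, and $\Phi$ is orthogonal to the Neumann kernel.

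The part of $\Phi$ which is odd in $y'$ solves the same equation with zero Neumann data. Testing with $\alpha\cdot\nabla U$ gives $\alpha=0$, and then this odd part vanishes. So $\Phi$ is even in $y'$.

Let $\omega\in X_j$ be a unit vector. Let $\chi$ be a cut-off function equal to $1$ in $B(y_j,\eps^{-1/2})$, supported in the double ball, with $|\nabla\chi|\le C\eps^{1/2}$. Multiplying \eqref{proj} by $\chi\,\omega\cdot\nabla u$ we get
\[
c_0\,a_j\cdot\omega+o(|a|)=\int_\dOe\chi\,\E(u)\,\omega\cdot\nu-\int_\Oe T\omega\cdot\nabla\chi .
\]
The last integral is $O(\eps^{5/2})$. In the boundary integral we expand $\E(u)$ around $U_j$; the other peaks are exponentially small there. The term of order zero is given by \eqref{b3}. The quadratic remainder is $O(\eps^{5/2})$, since $|\omega\cdot\nu|\le C\eps^{1/2}$ on the support of $\chi$. The linear term, divided by $\eps^2$, tends to
\[
\int_{\R^{N-1}}\big(\nabla U\cdot\nabla\Phi+(U-U^p)\Phi\big)\,\omega\cdot\nabla\psi_2,
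\]
which is zero by parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $\mathcal N$ be a product of small disjoint closed coordinate balls around the $\bar\xi_j$, containing no other critical points. By Lemma \ref{lem:force}, for small $\eps$ the field $a(\eps,\cdot)$ has no zero on $\partial\mathcal N$ and has nonzero degree in $\mathcal N$. Its zeros tend to $(\bar\xi_1,\dots,\bar\xi_k)$ as $\eps\to0$.

Put $\eps_\rho=(k\sigma_0-\rho)/(\gamma\mathfrak h)>0$. By the continuation property of the degree, there is a connected set of zeros of $a$ in $[\eps_\rho/2,2\eps_\rho]\times\mathcal N$ which joins the two ends. Its points give solutions of \eqref{p}, and their mass varies continuously. By Theorem \ref{thm:mass}(i) this mass is $k\sigma_0-(\gamma\mathfrak h+o(1))\eps$, so it takes the value $\rho$. The same formula gives the rate and the non-existence statement.
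\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Lemma \ref{lem:force} and the degree, for each small $\eps$ the field $a(\eps,\cdot)$ has a zero near $\xi_0$. This gives solutions $v_\lambda$ concentrating at $\xi_0$. We use Wei's uniqueness theorem \cite{W01}: for small $\eps$, the single boundary spike solution concentrating at a non-degenerate critical point of $H$ is unique. By uniqueness and compactness of the set of zeros, $v_\lambda$ is continuous in $\lambda$ for large $\lambda$. So is its mass $\rho(\lambda)$, which tends to $\sigma_0$.

It suffices to show that $\rho(\lambda)$ is not eventually equal to $\sigma_0$. Indeed, $\rho(\lambda)-\sigma_0$ then has a fixed nonzero sign along a divergent sequence. For $\rho$ near $\sigma_0$ on that side we take the largest $\lambda$ with $\rho(\lambda)=\rho$, and this $\lambda$ diverges as $\rho\to\sigma_0$.

\emph{Case} (a). Here $H(\xi_0)=0$ implies $A(\xi_0)=0$. Also $\Delta_{\partial\Omega}H(\xi_0)\ne0$, since either $\partial\Omega$ is a curve or $\xi_0$ is a non-degenerate minimum point. Consider a sequence of type $(1,0)$ with $s:=|\xi_1-\xi_0|\to0$. Then $\tau\le C(\eps s+\eps^2)$, and $\|\phi\|_{H^2}\le C\tau$ by \eqref{H2}.

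We have $\int_\dOe\E(u)\nu=0$. For a unit vector $\omega\in X_1$ we also have $|\omega\cdot\nu|\le C\tau(1+|y-y_1|)^2$. Replacing $u$ by $U_1$ therefore changes $\int\E(u)\,\omega\cdot\nu$ by $O(\tau^2)$. By \eqref{b3} and non-degeneracy, $\eps^2s\le C(\eps^2s^2+\eps^4)$. Hence
\[
s=O(\eps^2),\qquad\tau=O(\eps^2),\qquad H(\xi_1)=O(\eps^4).
\]
In \eqref{P1} we have $\mathcal F=0$, and by \eqref{decay} we may restrict the integral to $|y-y_1|\le\eps^{-1/2}$. There $|(y-y_1)\cdot\nu|\le C\min\{1,\tau(1+|y-y_1|)^3\}$, so replacing $u$ by $U_1$ again costs $O(\tau^2)$. Since $I(u)=I(U_1)+O(\tau^2)$, formulas \eqref{b1} and \eqref{b2} give $\rho=\sigma_0+\eps^3\mathfrak b(\xi_1)+O(\eps^4)$. This proves \eqref{flat} and settles this case.

\emph{Case} (b). We use the principle, familiar from analytic bifurcation theory \cite{BT}, that an analytic set cannot have just one end. Suppose that $\rho(\lambda)=\sigma_0$ for all large $\lambda$. Let $\mathcal S$ be the set of all solutions of mass $\sigma_0$.

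A sequence in $\mathcal S$ with $\lambda\to\infty$ is of type $(1,0)$. By Lemma \ref{lem:force} and Theorem \ref{thm:mass}(i), it can only concentrate at a critical point where $H=0$, that is, at $\xi_0$. By uniqueness there is $\Lambda$ such that $\mathcal S\cap\{\lambda\ge\Lambda/2\}$ is the arc $\{(\lambda,v_\lambda)\}$.

The set $\mathcal S'=\mathcal S\cap\{\lambda\le\Lambda\}$ is compact in $\R\times C^{2,1/2}(\overline\Omega)$. This follows from Proposition \ref{prop:blow} and elliptic estimates: a limit has mass $\sigma_0$, so it is positive on $\overline\Omega$ and has $\lambda>0$.

Choose $M$ with $v<M$ on $\mathcal S'$. Let $\Pi$ be the projection on the Neumann eigenfunctions of $-\Delta$ with eigenvalues at most $pM^{p-1}$. Consider the pairs $(\lambda,v)$ such that
\[
\lambda>0,\qquad0<v<M\text{ on }\overline\Omega,\qquad\partial_\nu v=0,\qquad(1-\Pi)(-\Delta v+\lambda v-v^p)=0 .
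\]
The operator $-\Delta+\lambda-pM^{p-1}$ is coercive on $\ker\Pi$. Hence the map $(\lambda,v)\mapsto(\lambda,\Pi v)$ is injective on this set. By the analytic implicit function theorem, it has open image and analytic inverse. It thus identifies $\mathcal S'$ with a compact semianalytic subset of a Euclidean space, which is real analytic near each point with $\lambda<\Lambda$.

A compact semianalytic set has a finite triangulation \cite{Lo}. By Sullivan's theorem \cite{S}, the link of a point in a real analytic set has even Euler characteristic. The point $(\Lambda,v_\Lambda)$ is the end of an arc, so it is a vertex whose link is a single point. Consequently the sum of the Euler characteristics of the links of all vertices is odd.

This sum equals $\sum_{j\ge1}(-1)^{j-1}(j+1)f_j$, where $f_j$ is the number of $j$-simplices. We may assume that the triangulation is a barycentric subdivision. Then $(j+1)!$ divides $f_j$, because the $j$-simplices interior to an original simplex correspond to the ordered partitions of its vertices into $j+1$ blocks. So the sum is even, a contradiction.
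\end{proof}

To prove Theorem \ref{thm:every} we let $\eps$ vary, and we set
\[
F(\eps,\bxi):=\frac1{\eps^2}\Big(G(\eps,\bxi)-\frac\rho2\Big)=\int_\Omega\Big(\frac{|\nabla v|^2}2-\frac{v_+^{p+1}}{p+1}\Big)+\frac\lambda2\Big(\int_\Omega v^2-\rho\Big).
\]
If $\nabla_{\bxi}F=0$, then $v$ solves the equation, and so $\partial_\lambda F=\frac12(\int v^2-\rho)$. Thus critical points of $F$ give solutions of \eqref{P0}.

\begin{proof}[Proof of Theorem \ref{thm:every}, (i) and (iii)]
Let $\delta=m\sigma_0-\rho\to0^+$ and $\eps=\delta/s$. By \eqref{G},
\[
f(s,\bxi):=\delta F=f_0(s,\bxi)-\frac{s^2}\delta\Theta,\qquad f_0(s,\bxi):=\frac{s^2}2-\gamma s\mathcal H(\bxi).
\]
We split the variables as $(s,\bxi)=(z,w)$, and choose $z_0$ and $w^*$, as follows.
\begin{itemize}
\item In case (i), the type is $(1,l)$ and $\mathfrak h=\max H$, which is positive since $\Omega$ is bounded. We let $z=(s,\xi_1)$, while $w$ consists of the interior points. We take $z_0=(\gamma\mathfrak h,\bar\xi)$ with $H(\bar\xi)=\mathfrak h$. For $w^*$ we take $l$ fixed distinct points of $\Omega$.
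\item In case (iii), the type is $(m,0)$ and $\mathfrak h=m\min H$. We let $z=s$, $w=\bxi$ and $z_0=\gamma\mathfrak h$. For $w^*$ we take $m$ points at mutual distances $\asymp\sqrt\delta$, which tend to a minimum point of $H$.
\end{itemize}
In both cases $w$ ranges over a manifold without boundary of tuples of distinct points. It is a single point if $l=0$ in case (i).

Put $c_*=-\gamma^2\mathfrak h^2/2$. Fix $0<s_1<\gamma\mathfrak h<s_2$ such that $f_0(s_i,\cdot)>c_*/2$. We work on the manifold with boundary
\[
\mathcal D=\{(s,\bxi):s_1\le s\le s_2,\ D>\tfrac14|\log\delta|\}.
\]
By \eqref{G} we have $f\le f_0+o(1)$ on $\mathcal D$, and $f=f_0+o(1)$ where $Q=o(\delta)$. Hence
\begin{equation}\label{link}
\sup_wf(z_0,w)\le c_*+o(1),\qquad\inf_zf(z,w^*)\ge c_*-o(1).
\end{equation}
By \eqref{QD}, $f\to-\infty$ uniformly where $D\le\frac12|\log\delta|$. In particular $\{f\ge c_*-2\}$ is compact in $\mathcal D$.

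Let $\mathcal O$ be the relatively compact open set of those $w$ for which $D>\frac12|\log\delta|$ at $(z_0,w)$. It contains $w^*$. Define
\[
c_\delta=\inf_\zeta\max_{\overline{\mathcal O}}f\circ\zeta,
\]
where $\zeta:\overline{\mathcal O}\to\mathcal D$ ranges over the maps homotopic to $w\mapsto(z_0,w)$ relative to $\partial\mathcal O$. The $w$-component of such a map has degree $1$ modulo $2$ at $w^*$, so it takes this value. By \eqref{link}, $c_\delta\to c_*$.

A critical point of $f(s_i,\cdot)$ gives a solution of \eqref{p}, so it satisfies \eqref{Qsmall}. Its level is therefore at least $c_*/2-o(1)$. Thus $c_\delta$ is a regular value of the restriction of $f$ to $\partial\mathcal D$.

Suppose that $c_\delta$ is also regular in the interior. Then there is a descent vector field for $f$, tangent to $\partial\mathcal D$ and supported in $\{|f-c_\delta|<1\}$, whose flow pushes $\{f\le c_\delta+t\}$ below the level $c_\delta$ for some $t>0$. This flow fixes $\{z_0\}\times\partial\mathcal O$, which contradicts the definition of $c_\delta$.

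So $f$ has an interior critical point at level $c_\delta$, and we obtain a solution of mass $\rho$. For it, Theorem \ref{thm:mass}(i) gives $s=\gamma\mathcal H(\bxi)+o(1)$, and \eqref{Qsmall} then gives $c_\delta=-s^2/2+o(1)$. Hence $\mathcal H(\bxi)\to\mathfrak h$, which locates the boundary peaks as claimed.
\end{proof}

\subsection{Interior concentration}

\begin{proof}[Proof of Theorem \ref{thm:every}(ii)]
Let $k=0$, $\delta=\rho-m\sigma_0\to0^+$ and $t=1/\eps$. By \eqref{G} and \eqref{QD},
\[
-F=t^2\Big(\frac\delta2+\Theta\Big),\qquad\Theta=e^{-(2+o(1))t\,\mathfrak r(\bxi)}.
\]
Put $\mathfrak r^*=\max\mathfrak r$ and $t_\delta=|\log\delta|/(2\mathfrak r^*)$. We minimize $-F$ on the compact set
\[
\{t_\delta/2\le t\le2t_\delta,\ \mathfrak r(\bxi)\ge\mathfrak r^*/2\}.
\]
If $\mathfrak r(\bxi)=\mathfrak r^*$ and $t=(1+\beta)t_\delta$ with $\beta\in(0,1)$ fixed, then $\Theta=o(\delta)$. So the minimum is at most $(\frac12+o(1))\delta t_\delta^2$. A minimizer therefore satisfies $t\le(1+o(1))t_\delta$ and $\Theta\le C\delta$. The latter means $t\,\mathfrak r(\bxi)\ge(1-o(1))t_\delta\mathfrak r^*$. Hence $t/t_\delta\to1$ and $\mathfrak r(\bxi)\to\mathfrak r^*$. The minimizer is interior, so it is a critical point of $F$.
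\end{proof}

Let $I_0(u)=\int_{\R^N}\E(u)$. If $u$ is close in $H^1(\R^N)$ to the set of translates of $U$, and $U_1$ is a nearest translate, then
\begin{equation}\label{loj}
\|u-U_1\|_{H^1(\R^N)}\le C\|I_0'(u)\|,\qquad|I_0(u)-\sigma_0|\le C\|I_0'(u)\|^2 .
\end{equation}
Indeed, $u-U_1$ is orthogonal to the kernel of the Fredholm operator $I_0''(U_1)$, and Taylor's formula applies.

\begin{proof}[Proof of Theorem \ref{thm:other}(i)]
The type is $(0,1)$ by Proposition \ref{prop:blow}. Extend $u$ by zero and put $B=\int_\dOe(\partial_\nu u)^2$. Since $I_0'(u)\varphi=\int_\dOe\varphi\,\partial_\nu u$, we have $\|I_0'(u)\|^2\le CB$. Take $y_1$ to be the centre of $U_1$ in \eqref{loj}. Then $I(u)=\sigma_0+O(B)$. As $u$ vanishes outside $\Oe$, \eqref{loj} and \eqref{Y} also give $Q\le CB$. Together with \eqref{decay}, this shows that $B=e^{-(1+o(1))D}$.

Now $T\nu=-\frac12(\partial_\nu u)^2\nu$, so \eqref{trace} yields
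\[
\rho-2I(u)=-\frac12\int_\dOe(\partial_\nu u)^2\,(y-y_1)\cdot\nu,\qquad\int_\dOe(\partial_\nu u)^2\,\nu=0 .
\]
By \eqref{tail}, the complement of $S_1$ contributes $o(B)$ to these integrals and to $B$. The first identity and Lemma \ref{lem:geo}(a) give $2\sigma_0-\rho\asymp DB$. This proves the sign and the rate. The oscillation of $\nu$ on $S_1$ is $O(\eps D)$, so the second identity shows that $\eps D$ is bounded away from zero.
\end{proof}

\section{The Schr\"odinger equation}\label{sec:sch}

\begin{proof}[Proof of Theorem \ref{thm:other}(ii)]
We may assume $V(\xi_0)=0$, since shifting $\lambda$ by a constant multiplies $\eps$ by $1+o(1)$. The function $u(y)=\eps^{N/2}v(\xi_1+\eps y)$ solves
\[
-\Delta u+\big(1+\eps^2V(\xi_1+\eps y)\big)u=u^p
\]
and tends to $U$ in $H^1$. By elliptic estimates the convergence is uniform, and by comparison $u\le Ce^{-|y|/2}$.

Multiplying by $\nabla u$ gives $\int\nabla V(\xi_1+\eps y)u^2=0$. Since $\int yu^2\to0$, we find
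\[
D^2V(\xi_0)(\xi_1-\xi_0)=o(\eps+|\xi_1-\xi_0|),
\]
whence $\xi_1-\xi_0=o(\eps)$. It follows that $\|I_0'(u)\|=O(\eps^4)$, and $I_0(u)=\sigma_0+O(\eps^8)$ by \eqref{loj}. Multiplying by $\frac N2u+y\cdot\nabla u$ gives
\[
2I_0(u)-\rho=\frac{\eps^3}2\int y\cdot\nabla V(\xi_1+\eps y)\,u^2=\frac{\eps^4}{2N}\Delta V(\xi_0)\int|y|^2U^2+o(\eps^4),
\]
by dominated convergence.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:red}]
We first show that the symmetric form $I''(W)$ is uniformly invertible on $K^\perp$. Otherwise, along a sequence with $\eps\to0$ and $D\to\infty$, there are $\phi\in K^\perp$ with $\|\phi\|=1$ and $Z\in K$ such that $I''(W)\phi=Z+o(1)$ in the dual of $H^1$.

We have $\|I''(W)Z\|=o(\|Z\|)$, because only tangential derivatives are used at the boundary peaks. Testing with $Z$ thus gives $Z\to0$. Any weak limit of $\phi(y_j+\cdot)$ then lies in the kernel of $\mathcal L$, in $\R^N$ or in a half-space with Neumann conditions. It is also orthogonal to this kernel, so it vanishes. Hence $\int W^{p-1}\phi^2\to0$. Testing with $\phi$ gives $\|\phi\|\to0$, a contradiction.

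For $\|\phi\|\le1$ we have $\|I''(W+\phi)-I''(W)\|\le C\|\phi\|^{\min\{p-1,1\}}$. This proves \eqref{lip}. Moreover
\[
I'(W)\varphi=\int_\dOe\varphi\,\partial_\nu W-\int_\Oe R\varphi,
\]
so $\|I'(W)\|\to0$. The contraction principle gives $\phi$, with $\|\phi\|+|a|\le C\|I'(W)\|$. Since $p$ is Sobolev subcritical, a bootstrap on unit balls bounds $\|u\|_\infty$. The $H^2$ estimate for the Neumann problem then gives \eqref{H2}.

In the original variable $x\in\Omega$, equation \eqref{proj} and the orthogonality relations form a $C^1$ system in $(\eps,\bxi,\phi,a)$. Its differential in $(\phi,a)$ is invertible, so the implicit function theorem gives the regularity.

Let $Z=\sum a_i\cdot\nabla U_i$, and let $\partial$ be the derivative with respect to $y_j$ along a unit vector $\omega\in X_j$. Differentiating the orthogonality relations gives $\int Z\,\partial\phi=O(|a|\,\|\phi\|)$. Thus
\[
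\partial G=-\int_\Oe Z\,\omega\cdot\nabla U_j+o(|a|).
\]
The Gram matrix of the natural basis of $K$ is uniformly positive definite. So $\nabla_{\bxi}G=0$ forces $a=0$. If $a=0$, then $u>0$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blow}]
The argument is the usual one, compare \cite{PV,CRZ}, with the mass in place of the Morse index. The $L^\infty$ bound follows by rescaling at a maximum point and using the Liouville theorems for $-\Delta w=w^p$ in $\R^N$ and in a half-space \cite{GS}. In the Neumann case one reflects, as in \cite{LNT}. Thus $u$ is uniformly bounded as $\lambda\to\infty$, and $\max u\ge1$ by the maximum principle.

Translate $u$ to any sequence of points where it is bounded away from zero. A subsequence converges locally in $C^2$ to a positive bounded $L^2$ solution, hence an $H^1$ solution, in $\R^N$ or in a half-space. In $\R^N$ the limit is a translate of $U$. In a Neumann half-space it is, by reflection, a translate of $U$ centred on the boundary. In a Dirichlet half-space there is no such solution \cite{EL}.

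Each limit carries mass at least $\sigma_0$. So, after finitely many steps, we obtain points $y_j$ with $D\to\infty$ such that $u-W\to0$ in $C^1$ where $r$ is bounded, and
\[
\lim_{t\to\infty}\ \limsup_{\eps\to0}\ \sup_{\{r\ge t\}}u=0 .
\]
Following Agmon \cite{A}, we test the equation with $e^{2\beta r}u$, for $0<\beta<1$:
\[
\int_\Oe|\nabla(e^{\beta r}u)|^2+(1-\beta^2-u^{p-1})e^{2\beta r}u^2=0 .
\]
Hence $\int e^{2\beta r}u^2\le C_\beta$, and local elliptic estimates give \eqref{decay}. In particular $\|u-W\|\to0$. For a sequence already of type $(k,l)$, this procedure finds the given points up to $o(1)$ along any subsequence, so \eqref{decay} holds for the whole sequence.

Finally, in the Neumann case we minimize $\|u-W\|_{L^2}$ over the configurations of the same type within distance $1$ of $(y_j)$. The minimizer is at distance $o(1)$, so it is an interior one. For it $u-W\in K^\perp$ and $\|u-W\|\to0$. The uniqueness in Proposition \ref{prop:red} concludes the proof.
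\end{proof}

\end{document}
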